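\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{qst}[thm]{\it Question}
\numberwithin{equation}{section}
\newcommand{\m}{\mathbf m}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\dn}[1]{_{\langle #1\rangle}}

\title{On the decrease of the Hilbert function of a one-dimensional local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring with Hilbert function $H$ and multiplicity $e$. For every $k\ge 2$ we determine all the triples $(H(k-1),H(k),e)$ that occur, and we realize each of them by a reduced curve singularity. In particular, we find the sharp lower counterpart of Macaulay's bound, namely $H(k)\ge\min\{H(k-1),\binom{k+2}{2}\}$, and we show that the least multiplicity for which $H(k)<H(k-1)$ is possible is $\binom{k+3}{2}$. Furthermore, we determine the triples that occur when the associated graded ring $G(\m)$ is Buchsbaum. Finally, we find the least embedding dimension for a decrease at each level, and we give a restriction on $H$ that cannot be seen from two consecutive values.
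\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring of multiplicity $e$, let $G(\m)=\oplus_{j\ge0}\m^j/\m^{j+1}$ be its associated graded ring and let $H$ be the Hilbert function of $G(\m)$. When $G(\m)$ is Cohen-Macaulay, $H$ is non-decreasing and Macaulay's theorem describes it completely. Otherwise $H$ may decrease, as Herzog and Waldi discovered in \cite{HW}. Understanding how it can do so is a long-standing problem (see \cite{Ro} and the introduction of \cite{ERV}).

Much of the work on this problem asks, for a given class of rings, whether a decrease is possible. Elias, in \cite{E}, answered a question of Sally by excluding it for equicharacteristic rings of embedding dimension three. It does occur in every larger embedding dimension, by Orecchia \cite{O} and Gupta and Roberts \cite{GR}, and for Gorenstein rings, by \cite{OST}. As for numerical semigroup rings, necessary conditions for a decrease are given in \cite{DDM} and \cite{OT}. The Buchsbaum property of $G(\m)$ for these rings is studied by D'Anna, Micale and Sammartano in \cite{DMS}, which was our starting point, and in \cite{CJZ} it is shown to prevent a decrease when the semigroup has four generators.

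In this paper we solve the quantitative problem for one step of $H$, in every embedding dimension: we decide exactly when three integers are the values $H(k-1)$, $H(k)$ and $e$ of some ring. If $e$ is not prescribed, the answer is that a pair occurs if and only if
$$
\min\Big\{H(k-1),\binom{k+2}{2}\Big\}\ \le\ H(k)\ \le\ H(k-1)\up{k-1}.
$$
The inequality on the right is Macaulay's. The one on the left contains Elias' theorem, since $H(k-1)<\binom{k+2}{2}$ in embedding dimension three.

In Section 2 we recall the theorems of Macaulay and Green and the facts on monomials that we need.

In Section 3 we characterize the triples (cf. Theorem \ref{main} and Proposition \ref{cm}). We deduce the description of the pairs given above (cf. Corollary \ref{pairs}) and the least multiplicity for a decrease at a given level (cf. Corollary \ref{mult}). The necessary conditions come from Green's theorem; its use to produce reductions is due to Caviglia \cite{Ca}. The examples start from the classical lifting of a monomial ideal to a set of points, as in \cite{GMR}. They are unions of smooth branches with distinct tangents, the kind of singularity studied in \cite{O} and \cite{GR}.

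In Section 4 we assume that $G(\m)$ is Buchsbaum. We show that this imposes one further numerical condition for $k\ge3$, and none for $k=2$ (cf. Theorem \ref{buchs} and Corollary \ref{bpairs}).

Finally, in Section 5, we prove that the least embedding dimension for a decrease at level $k$ is $7$, $5$ or $4$, according as $k=2$, $k=3$ or $k\ge4$, and that it is attained with $G(\m)$ Buchsbaum (cf. Corollary \ref{edim}). We also show that our conditions, imposed at all levels, do not characterize the whole function $H$ (cf. Proposition \ref{global}); that problem is not solved here. Nor do we decide whether $H$ can decrease for a $4$-generated numerical semigroup, although we restrict the levels at which this could happen (cf. Corollary \ref{four}).

\section{Preliminaries}

Throughout the paper $(R,\m)$ is a one-dimensional Cohen-Macaulay local ring with residue field $K$ and multiplicity $e$. We write $G=G(\m)$ and $H(j)=\dim_KG_j$, so that $H(j)=e$ for large $j$. We denote lengths by $\lambda(\cdot)$, and the class in $G_1$ of $x\in\m$ by $x^*$. We say that $H$ {\em decreases at level} $k$ if $H(k)<H(k-1)$; this forces $k\ge2$.

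Let $\mathcal M$ be the homogeneous maximal ideal of $G$ and let $H^0_{\mathcal M}=\bigcup_i(0:_G\mathcal M^i)$. The ring $G/H^0_{\mathcal M}$ is Cohen-Macaulay, and $G$ is {\em Buchsbaum} if $\mathcal M\cdot H^0_{\mathcal M}=0$. Passing from $R$ to $R[X]_{\m R[X]}$ changes neither $H$ nor this property. Hence we assume that $K$ is infinite.

For a general $x\in\m$ the form $x^*$ is a parameter of $G$. For such an $x$ we have $\lambda(\m^j/x\m^j)=e$, that is
\begin{equation}\label{rho}
\lambda(\m^{j+1}/x\m^j)=e-H(j)\qquad\text{for every } j\ge0.
\end{equation}
In particular $H(j)\le e$.

\medskip

Given positive integers $c$ and $j$, there is a unique expression $c=\sum_{i=p}^j\binom{n_i}{i}$ with $n_j>\dots>n_p\ge p\ge1$. We put
$$
c\up j=\sum_{i=p}^j\binom{n_i+1}{i+1},\qquad c\dn j=\sum_{i=p}^j\binom{n_i-1}{i},
$$
and $0\up j=0\dn j=0$. Both functions are non-decreasing in $c$.

\begin{thm}\label{MG}(Macaulay, Green \cite{Gr}; see \cite[Theorems 4.2.10 and 4.2.12]{BH})
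Let $A$ be a standard graded $K$-algebra, let $j\ge1$ and let $y$ be a general linear form. Then
$$
\dim A_{j+1}\le(\dim A_j)\up j\qquad\text{and}\qquad\dim(A/yA)_j\le(\dim A_j)\dn j .
$$
\end{thm}

We call a sequence of positive integers $c_p,c_{p+1},\dots,c_s$ {\em admissible} if $c_{j+1}\le c_j\up j$ for $p\le j<s$.

\begin{rem}\label{small}
If $c\le j$, then $c\dn j=0$ and $c\up j=c$. Hence, if an admissible sequence has $(c_j)\dn j>0$ for some $j$, then $c_i\ge i+1$ for all $p\le i\le j$. Moreover $(j+1)\dn j=1$ and $(j+1)\up j=j+2$. Finally, $c\dn j\ge j+1$ if and only if $c\ge\binom{j+2}{2}$, because $\binom{j+2}{2}=\binom{j+2}{j}$ and $\binom{j+2}{2}-1=\sum_{i=1}^j\binom{i+1}{i}$.
\end{rem}

We will work with monomials in the variables $Y_1,Y_2,\dots$, writing $|q|$ for the degree of $q$. An {\em order ideal} is a finite nonempty set $O$ of monomials which contains the divisors of its elements. The symbols $O_j$ and $O_{\le j}$ denote its parts of degree $j$ and of degree at most $j$. The word {\em maximal} always refers to divisibility. If $T$ is a set of monomials of degree $j$, then $\partial T$ is the set of their divisors of degree $j-1$.

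We order the monomials of degree $j$ as follows: $u$ precedes $v$ if $u$ has the smaller exponent in the last variable in which they differ. Let $L_j(c)$ be the set of the first $c$ of them. The next lemma is standard; we include its short proof.

\begin{lem}\label{seg}
Let $j\ge1$.
\begin{description}
\item[(i)] Replacing a variable in a monomial of $L_j(c)$ by a variable of smaller index gives a monomial of $L_j(c)$. Exactly $c\dn j$ monomials of $L_j(c)$ are not divisible by $Y_1$.
\item[(ii)] $\partial L_j(c)=\{u\mid Y_1u\in L_j(c)\}=L_{j-1}(c-c\dn j)$.
\item[(iii)] $\partial L_{j+1}(c\up j)=L_j(c)$.
\end{description}
\end{lem}
\noindent{\bf Proof}. The first assertion of (i) is clear. The set $L_j(c)$ consists of all the monomials of degree $j$ in $Y_1,\dots,Y_{n_j-j+1}$ and, if $c>\binom{n_j}{j}$, of the set $Y_{n_j-j+2}\,L_{j-1}(c-\binom{n_j}{j})$. The second assertion follows by induction on $j$. Part (ii) follows from (i), since multiplication by $Y_1$ preserves the order. Part (iii) follows from (ii) and from $c\up j-(c\up j)\dn{j+1}=c$. \hfill$\Box$

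\begin{lem}\label{cone}
Let $m,j\ge1$. There is an order ideal $O(m,j)$ with $m$ elements, all of degree at most $j$, which contains $L_j(m\dn j)$ and $\partial L_{j+1}(m\up j-m)$.
\end{lem}
\noindent{\bf Proof}. Introduce a variable $Y_0$ before $Y_1$, denote by $\widetilde L$ the segments in the enlarged set of variables, and apply Lemma \ref{seg} with $Y_0$ in the role of $Y_1$. Let $O(m,j)$ be obtained from $\widetilde L_j(m)$ by setting $Y_0=1$. It has $m$ elements. By (i), it is an order ideal and its part of degree $j$ is $L_j(m\dn j)$. The monomials of $\widetilde L_{j+1}(m\up j)$ not divisible by $Y_0$ form the set $L_{j+1}(m\up j-m)$, and their divisors of degree $j$ lie in $\widetilde L_j(m)$ by (iii). \hfill$\Box$

\section{The Hilbert function in the general case}

In this section $k\ge2$ is fixed. We first bound the decrease at level $k$, and then we show that the bound is attained.

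The following lemma is a quantitative form of the known fact that the Hilbert function of an ideal with two generators does not decrease (cf. \cite{P}).

\begin{lem}\label{two}
Let $x,y\in\m$, with $x^*$ a parameter of $G$. Then
$$
H(k-1)-H(k)\le\lambda\big(\m^{k+1}/(x,y)\m^k\big).
$$
\end{lem}
\noindent{\bf Proof}. Multiplication by $y$ gives an exact sequence
$$
\m^k/x\m^{k-1}\longrightarrow\m^{k+1}/x\m^k\longrightarrow\m^{k+1}/(x,y)\m^k\longrightarrow0 .
$$
By (\ref{rho}), the first two modules have lengths $e-H(k-1)$ and $e-H(k)$. \hfill$\Box$

\medskip

Choose $x$ so that $x^*$ is a parameter and satisfies Green's bound for $G$ in degree $k$. Define $\mathbf a=\oplus_j\mathbf a_j\subseteq G$ as follows: for $j\le k$, $\mathbf a_j=x^*G_{j-1}$; for $j>k$, $\mathbf a_j$ is the image of $x\m^k\cap\m^j$ in $G_j$. Since $\mathbf a_{k+1}=x^*G_k$, this is an ideal. We put
\begin{equation}\label{defA}
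A=G/\mathbf a .
\end{equation}

\begin{prop}\label{nec}
Assume that $H(k)<e$. Then $A$ is Artinian, of top degree $s>k$. The integers $c_j=\dim A_j$, for $k\le j\le s$, form an admissible sequence, and
$$
c_k\le H(k)\dn k,\qquad\sum_{j=k+1}^sc_j=e-H(k),\qquad\sum_{j=k+1}^s(c_j)\dn j\ge H(k-1)-H(k).
$$
\end{prop}
\noindent{\bf Proof}. Filter $\m^{k+1}/x\m^k$ by the images of the powers of $\m$. The factors are the spaces $A_j$ with $j>k$. By (\ref{rho}), their dimensions add up to $e-H(k)>0$. Hence $A$ is Artinian and $s>k$. The sequence is admissible by Macaulay's theorem, and $c_k=\dim(G/x^*G)_k\le H(k)\dn k$ by the choice of $x$.

Now choose $y\in\m$ whose class satisfies Green's bound for $A$ in the degrees $k+1,\dots,s$, and filter $\m^{k+1}/(x,y)\m^k$ in the same way. For $j>k$ we have $y\m^{j-1}\subseteq y\m^k\cap\m^j$. So the factor of index $j$ is a quotient of
$$
\m^j/\big(\m^{j+1}+(x\m^k\cap\m^j)+y\m^{j-1}\big)=(A/y^*A)_j ,
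$$
and its dimension is at most $(c_j)\dn j$. The last inequality now follows by Lemma \ref{two}. \hfill$\Box$

\medskip

To prove the converse we take a union of lines and bend some of them, each in a new direction.

\begin{lem}\label{curve}
Let $O$ be an order ideal and let $U$ be a set of maximal elements of $O$, all of degree greater than $k$. There is a reduced complete one-dimensional local $K$-algebra, having $|O|$ smooth branches with distinct tangents, whose Hilbert function is
$$
H(j)=\begin{cases}|O_{\le j}|+|U|&\text{if }1\le j\le k-1,\\ |O_{\le j}|&\text{if } j\ge k.\end{cases}
$$
If $U=\emptyset$, its associated graded ring is Cohen-Macaulay.
\end{lem}
\noindent{\bf Proof}. Let $Y_1,\dots,Y_n$ include the variables occurring in $O$, and fix distinct elements $\alpha_0,\alpha_1,\dots$ of $K$. Let $B=K^O$ be the algebra of the functions from $O$ to $K$. For $p=Y_1^{p_1}\cdots Y_n^{p_n}\in O$ put $\eta_i(p)=\alpha_{p_i}$. Let $B_{\le h}$ be the space of the polynomials of degree at most $h$ in $\eta_1,\dots,\eta_n$. For a monomial $q=Y_1^{q_1}\cdots Y_n^{q_n}$, set
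$$
\varphi_q=\prod_{i=1}^n\ \prod_{l<q_i}(\eta_i-\alpha_l).
$$
Then $\varphi_q(p)\ne0$ if and only if $q$ divides $p$. It follows that $\varphi_q=0$ for $q\notin O$, and that the $\varphi_q$ with $q\in O_{\le h}$ are a basis of $B_{\le h}$. It also follows that, for $q\in U$, the function $\varphi_q$ vanishes outside $q$, so that $B\varphi_q=K\varphi_q$.

For $q\in U$ put $m_q=|q|-k+1\ge2$, and let
$$
R=K[[x]]\big[\,x\eta_1,\dots,x\eta_n,\ x^{m_q}\varphi_q\ (q\in U)\,\big]\subseteq B[[x]].
$$
This ring is reduced, local, and finite and free over $K[[x]]$. It maps onto each factor $K[[x]]$ of $B[[x]]$, so its branches are smooth. The branch indexed by $p$ has tangent direction $(1,\alpha_{p_1},\dots,\alpha_{p_n},0,\dots,0)$, and these directions are distinct.

The ideal $\m$ is generated by $x$, the $x\eta_i$ and the $x^{m_q}\varphi_q$. The products of $h$ generators of the first two kinds span $x^hB_{\le h}$. A product of at least $j$ generators that involves $x^{m_q}\varphi_q$ lies in $x^{m_q+j-1}\varphi_qK[[x]]$. Therefore, for $j\ge1$,
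$$
\m^j=\prod_{h\ge j}x^hB_{\le h}+\sum_{q\in U}x^{m_q+j-1}\varphi_qK[[x]].
$$
So all the powers of $\m$ are topologically spanned by elements of the form $x^h\varphi_q$. Such an element has order $h$ if $h\ge|q|$, and it has order $h-m_q+1$ if $q\in U$ and $m_q\le h<|q|$. In the second case the order takes each of the values $1,\dots,k-1$ once. This gives the formula for $H$. If $U=\emptyset$, multiplication by $x$ raises every order by exactly one, so $x^*$ is a non-zerodivisor of $G$. \hfill$\Box$

\begin{lem}\label{tail}
Let $c_{k+1},\dots,c_s$ be admissible and let $N\ge\sum_{j>k}c_j$. There is a set $T=\bigcup_{j>k}T_j$ of $N$ monomials such that $T_{k+1}=L_{k+1}(c_{k+1})$, such that $\partial T_{j+1}\subseteq T_j$ for $j>k$, and whose number of maximal elements is
$$
|\partial T_{k+1}|+\sum_{j=k+1}^s(c_j)\dn j .
$$
\end{lem}
\noindent{\bf Proof}. Put $T_j=L_j(c_j)$ for $k<j\le s$, and put $c_{s+1}=0$. By Lemma \ref{seg}, we have $\partial T_{j+1}\subseteq T_j$, and the number of maximal elements of degree $j$ is $c_j-c_{j+1}+(c_{j+1})\dn{j+1}$. These numbers add up to $c_{k+1}+\sum_{j>k+1}(c_j)\dn j$. This is the stated value, because $|\partial T_{k+1}|=c_{k+1}-(c_{k+1})\dn{k+1}$.

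Finally, we add the monomials $Y_1^{s+1},Y_1^{s+2},\dots$ until there are $N$ elements. Since $Y_1^s$ was maximal, the number of maximal elements does not change. \hfill$\Box$

\medskip

We can now prove our main theorem. It deals with all the triples in which $H$ fails to increase before reaching the multiplicity.

\begin{thm}\label{main}
Let $k\ge2$ and let $a,b,e$ be positive integers with $a\ge b$ and $e>b$. Then the following conditions are equivalent:
\begin{description}
\item[(i)] there is a one-dimensional Cohen-Macaulay local ring of multiplicity $e$ with $H(k-1)=a$ and $H(k)=b$;
\item[(ii)] over every infinite field there is such a ring which is reduced and has $e$ smooth branches with distinct tangents;
\item[(iii)] there is an admissible sequence $c_k,\dots,c_s$, with $s>k$, such that $c_k\le b\dn k$ and
\begin{equation}\label{cond}
\sum_{j=k+1}^sc_j\le e-b,\qquad\sum_{j=k+1}^s(c_j)\dn j\ge a-b .
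\end{equation}
\end{description}
\end{thm}
\noindent{\bf Proof}. The implication (ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) is Proposition \ref{nec}. Let us prove (iii) $\Rightarrow$ (ii).

Take $T$ as in Lemma \ref{tail}, with $N=e-b$. Let $P$ be the set of all the divisors of the monomials of $\partial T_{k+1}$. By Lemmas \ref{seg} and \ref{cone},
$$
\partial T_{k+1}\subseteq L_k(c_k)\subseteq L_k(b\dn k)\subseteq O(b,k),
$$
hence $|P|\le b$. Let $O$ be the union of $P$, of $T$, and of $b-|P|$ variables not used so far. Then $O$ is an order ideal with $|O|=e$ and $|O_{\le k}|=b$. Since $k\ge2$, we also have $O_k=\partial T_{k+1}$.

By Lemma \ref{tail} and (\ref{cond}), $O$ has at least $|O_k|+a-b$ maximal elements of degree greater than $k$. Let $U$ consist of exactly this many of them. The ring of Lemma \ref{curve} has multiplicity $e$, it has $H(k)=b$, and it has $H(k-1)=b-|O_k|+|U|=a$. \hfill$\Box$

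\medskip

Since $H\le e$, the triples not covered by the theorem have $a<b$ or $a=b=e$. For them the answer is the classical one (cf. \cite{GMR}), which we include for completeness.

\begin{prop}\label{cm}
Assume that $a<b$ or $a=b=e$. Then $(a,b,e)$ occurs as $(H(k-1),H(k),e)$ if and only if $b\le\min\{e,a\up{k-1}\}$. In this case it occurs for a ring as in Theorem \ref{main}(ii) with $G(\m)$ Cohen-Macaulay.
\end{prop}
\noindent{\bf Proof}. The condition is necessary by (\ref{rho}) and Macaulay's theorem. If it holds, then
$$
O=O(a,k-1)\cup L_k(b-a)\cup\{Y_1^j\mid k<j\le k+e-b\}
$$
is an order ideal by Lemma \ref{cone}. We apply Lemma \ref{curve} with $U=\emptyset$. \hfill$\Box$

\begin{cor}\label{pairs}
A pair $(a,b)$ of positive integers occurs as $(H(k-1),H(k))$ if and only if
$$
\min\Big\{a,\binom{k+2}{2}\Big\}\le b\le a\up{k-1}.
$$
\end{cor}
\noindent{\bf Proof}. If $a\le b$, use Macaulay's theorem and Proposition \ref{cm} with $e=b$. Let $a>b$. If the pair occurs, then $e\ge a>b$, and the sequence in Theorem \ref{main}(iii) has $(c_j)\dn j>0$ for some $j>k$. By Remark \ref{small} we get $b\dn k\ge c_k\ge k+1$, that is $b\ge\binom{k+2}{2}$. Conversely, if $b\ge\binom{k+2}{2}$, then the sequence $c_j=j+1$, for $k\le j\le k+a-b$, satisfies (iii) when $e$ is large. \hfill$\Box$

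\medskip

The lower bound alone can also be obtained by combining Lemma \ref{two} with the theorem of Eakin and Sathaye \cite{ES}. By that theorem, $H(k)<\binom{k+2}{2}$ implies $\m^k=(x,y)\m^{k-1}$ for general $x$ and $y$.

\begin{cor}\label{mult}
There is a ring of multiplicity $e$ whose Hilbert function decreases at level $k$ if and only if $e\ge\binom{k+3}{2}$. In particular, $H$ is non-decreasing whenever $e\le9$. Moreover, for $d\ge1$, the values $H(k)=\binom{k+2}{2}$ and $H(k-1)=H(k)+d$ occur if and only if $e\ge\binom{k+d+2}{2}$.
\end{cor}
\noindent{\bf Proof}. If $H$ decreases at level $k$, then $c_{k+1}\ge k+2$ by Remark \ref{small}. Hence $e\ge\binom{k+2}{2}+k+2=\binom{k+3}{2}$. The converse is the case $d=1$ of the last assertion, which we now prove.

Let $b=\binom{k+2}{2}$. Then $c_k\le b\dn k=k+1$ forces $c_j\le j+1$ for all $j$. So $(c_j)\dn j$ is $1$ if $c_j=j+1$, and it is $0$ otherwise. By Remark \ref{small}, the second inequality in (\ref{cond}) holds if and only if $c_j=j+1$ for $k<j\le k+d$. The least multiplicity is therefore $b+\sum_{j=k+1}^{k+d}(j+1)=\binom{k+d+2}{2}$. \hfill$\Box$

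\begin{rem}
No new triples arise if $\m$ is replaced by an arbitrary $\m$-primary ideal $I$, with $H(j)=\lambda(I^j/I^{j+1})$ and $e=e(I)$. Indeed, let $B$ be a graded ring generated in degree one over an Artinian local ring $B_0$ with residue field $K$. A composition series of $B_0$ induces a filtration of $B$ whose factors $C_i$ are quotients of $B\otimes_{B_0}K$. Their fibre product $C$ over $K$ is a standard graded algebra with $\dim C_j=\lambda(B_j)$ for $j\ge1$. For $j\ge2$ and general linear forms $y$ of $B$ and $y'$ of $C$ we have
$$
\lambda\big((B/yB)_j\big)\le\sum_i\dim(C_i/yC_i)_j=\dim(C/y'C)_j .
$$
So Macaulay's bound holds for the lengths of the $B_j$ (as is known, cf. \cite{BN}), and so does Green's bound for $j\ge2$. The proofs of Lemma \ref{two} and Proposition \ref{nec} then apply to $I$ unchanged.
\end{rem}

\section{The Buchsbaum case}

In the rings of Lemma \ref{curve}, the elements responsible for the decrease at level $k$ are already present in degree one. If $G$ is Buchsbaum, they must appear for the first time in degree $k-1$. This leads to a further condition, and it calls for a different construction.

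\begin{lem}\label{binom}
Let $k\ge2$, let $O$ be an order ideal and let $U$ be a set of maximal elements of $O$, all of degree greater than $k$. Let $F$ be a set of monomials of degree $k-1$, disjoint from $O$, with $\partial F\subseteq O$ and $|F|=|U|$. Then there is a one-dimensional Cohen-Macaulay local ring such that $G(\m)$ is Buchsbaum, $\lambda(H^0_{\mathcal M})=|F|$ and
$$
H(k-1)=|O_{\le k-1}|+|F|,\qquad H(j)=|O_{\le j}|\quad\text{for } j\ne k-1 .
$$
\end{lem}
\noindent{\bf Proof}. The set $O\cup F$ is an order ideal, in which the elements of $F$ and of $U$ are maximal. Let $\Lambda$ be the quotient of the polynomial ring $K[[x]][Y_1,\dots,Y_n]$ by all the monomials outside $O\cup F$. It is a free $K[[x]]$-module with basis $O\cup F$. Fix a bijection $\sigma:F\to U$ and put
$$
R=\Lambda/\big(xf-\sigma(f)\mid f\in F\big).
$$
Each element $xf-\sigma(f)$ is annihilated by all the $Y_i$. So these elements generate the same set as an ideal and as a $K[[x]]$-module. Hence $R$ is free over $K[[x]]$, with basis $(O\setminus U)\cup F$, and it is a one-dimensional Cohen-Macaulay local ring.

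Since $x^hf=x^{h-1}\sigma(f)$ for $h\ge1$, a topological $K$-basis of $R$ consists of the $f\in F$ and of the $x^hq$ with $h\ge0$ and $q\in O$. The ideal $\m^j$ is spanned by the monomials of degree at least $j$ in $x$ and the $Y_i$. A nonzero monomial which is not in our basis has the form $x^hf$ with $h\ge1$, and it equals a basis element of larger degree, because $|\sigma(f)|>k$. Thus $\m^j$ is spanned by the basis elements of degree at least $j$. This gives the formula for $H$.

It also shows that the classes of the $f\in F$ in $G$ are annihilated by $\mathcal M$, and that $x^*$ is a non-zerodivisor modulo their span. So this span is $H^0_{\mathcal M}$. \hfill$\Box$

\medskip

The triples of Proposition \ref{cm} occur with $G(\m)$ Cohen-Macaulay. For the others we have the following result.

\begin{thm}\label{buchs}
Let $a,b,e$ be positive integers with $a\ge b$ and $e>b$.
\begin{description}
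\item[(i)] If $(a,b,e)$ occurs as $(H(1),H(2),e)$, then it occurs for a ring with $G(\m)$ Buchsbaum.
\item[(ii)] Let $k\ge3$. Then $(a,b,e)$ occurs as $(H(k-1),H(k),e)$ for a ring with $G(\m)$ Buchsbaum if and only if there is an admissible sequence $c_{k-1},c_k,\dots,c_s$, with $s>k$, which satisfies (\ref{cond}) and
\begin{equation}\label{bcond}
b>c_{k-1}+c_k,\qquad a\le(b-c_{k-1}-c_k)\up{k-2}.
\end{equation}
\end{description}
\end{thm}
\noindent{\bf Proof}. For (i), take $O$ and $U$ as in the proof of Theorem \ref{main}, let $F$ consist of $|U|$ new variables, and apply Lemma \ref{binom}.

Let us prove (ii). Assume that $G$ is Buchsbaum and put $G'=G/H^0_{\mathcal M}$. Take $x$ and $A$ as in (\ref{defA}); then $x^*$ is a non-zerodivisor of $G'$. Define
$$
c_j=\dim(G'/x^*G')_j\quad\text{for } j=k-1,k,\qquad c_j=\dim A_j\quad\text{for } k<j\le s.
$$
By Proposition \ref{nec}, the sequence $c_{k+1},\dots,c_s$ is admissible and satisfies (\ref{cond}).

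Since $\mathcal M\cdot H^0_{\mathcal M}=0$, each graded component $(H^0_{\mathcal M})_j$ is by itself an ideal of $G$. The quotient of $A$ by the image of $(H^0_{\mathcal M})_k$ has dimension $c_k$ in degree $k$ and dimension $c_{k+1}$ in degree $k+1$. Hence $c_{k+1}\le c_k\up k$. Macaulay's theorem for $G'/x^*G'$ gives $c_k\le c_{k-1}\up{k-1}$. In particular $c_k$ and $c_{k-1}$ are positive, and the whole sequence is admissible.

In the same way, Macaulay's theorem for $G/(H^0_{\mathcal M})_{k-2}$ gives $a\le(\dim G'_{k-2})\up{k-2}$. Finally,
$$
1\le\dim G'_{k-2}=\dim G'_k-c_k-c_{k-1}\le b-c_k-c_{k-1},
$$
and (\ref{bcond}) follows.

Conversely, let the sequence be given and take $T$ as in Lemma \ref{tail}, with $N=e-b$. Put $O_k=\partial T_{k+1}$ and $O_{k-1}=\partial O_k$. By Lemma \ref{seg}, these are initial segments with $|O_k|\le c_k$ and $|O_{k-1}|\le c_{k-1}$. So, by (\ref{bcond}), the integer $m=b-|O_k|-|O_{k-1}|$ is positive and $a\le m\up{k-2}$. Since
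$$
a-m=(a-b)+|O_k|+|O_{k-1}|,
$$
the segment $L_{k-1}(a-m)$ contains $O_{k-1}$. By Lemma \ref{cone}, we have $\partial L_{k-1}(a-m)\subseteq O(m,k-2)$. Therefore
$$
O=O(m,k-2)\cup O_{k-1}\cup O_k\cup T
$$
is an order ideal, with $|O_{\le k}|=b$ and $|O|=e$. Moreover, the set $F=L_{k-1}(a-m)\setminus O_{k-1}$ satisfies $\partial F\subseteq O$ and $|F|=|O_k|+a-b$.

By Lemma \ref{tail} and (\ref{cond}), we can choose a set $U$ of $|F|$ maximal elements of $O$ of degree greater than $k$. The ring of Lemma \ref{binom} has multiplicity $e$, it has $H(k)=b$, and it has $H(k-1)=b-|O_k|+|F|=a$. \hfill$\Box$

\begin{cor}\label{bpairs}
Let $k\ge3$ and $a>b$. The pair $(a,b)$ occurs as $(H(k-1),H(k))$ for a ring with $G(\m)$ Buchsbaum if and only if $b>2k+1$ and $a\le(b-2k-1)\up{k-2}$.
\end{cor}
\noindent{\bf Proof}. By Remark \ref{small}, a sequence as in Theorem \ref{buchs}(ii) has $c_{k-1}\ge k$ and $c_k\ge k+1$. So the conditions are necessary. For the converse, take $c_j=j+1$ for $k-1\le j\le k+a-b$, and take $e$ large. \hfill$\Box$

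\begin{ex}
Let $k=3$. In general $H$ can drop from any larger value to $H(3)=10$, by Corollary \ref{pairs}. If $G(\m)$ is Buchsbaum, a decrease requires $H(3)<H(2)\le\binom{H(3)-6}{2}$. Hence $H(3)\ge12$, and for $H(3)=12$ the possible values of $H(2)$ are $13$, $14$ and $15$.
\end{ex}

\section{Embedding dimension and further restrictions}

Rings of embedding dimension $n\ge4$ with decreasing Hilbert function are known from \cite{O} and \cite{GR}. We can say exactly at which levels the decrease may take place.

\begin{cor}\label{edim}
There is a one-dimensional Cohen-Macaulay local ring of embedding dimension $n$ whose Hilbert function decreases at level $k$ if and only if
$$
k=2\ \text{ and }\ n\ge7,\qquad\text{or}\qquad k=3\ \text{ and }\ n\ge5,\qquad\text{or}\qquad k\ge4\ \text{ and }\ n\ge4 .
$$
In each case the ring can be chosen with $G(\m)$ Buchsbaum.
\end{cor}
\noindent{\bf Proof}. By Corollary \ref{pairs}, a decrease forces $\binom{n+k-2}{k-1}\ge H(k-1)>\binom{k+2}{2}$. This gives the stated conditions.

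Conversely, we use the variables $Y_1,\dots,Y_{n-1}$. Let $F$ be the set of the monomials of degree $k-1$ that involve some $Y_i$ with $i\ge3$, and fix $s>k$ with $s+1\ge|F|$. Let $O$ consist of all the monomials of degree at most $k-2$, together with the monomials in $Y_1,Y_2$ of degree at most $s$. Let $U$ consist of $|F|$ monomials of $O_s$. The ring of Lemma \ref{binom} has embedding dimension $n$, and
$$
H(k-1)-H(k)=|F|-(k+1)=\binom{n+k-3}{k-1}-2k-1 .
$$
This number is positive in each of the listed cases. \hfill$\Box$

\begin{ex}
For $(n,k,s)=(7,2,3)$ the construction gives the Hilbert function $1,7,6,10,10,\dots$, for which all the bounds at level $2$ are attained. For $(n,k,s)=(4,4,5)$ it gives $1,4,10,20,19,25,25,\dots$, with $G(\m)$ Buchsbaum and $\lambda(H^0_{\mathcal M})=6$. Hence the result of \cite{CJZ} on $4$-generated semigroups with Buchsbaum associated graded ring does not extend to arbitrary rings of embedding dimension four.
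\end{ex}

All our necessary conditions apply to numerical semigroup rings. For instance, a decrease at level $2$ requires at least seven generators, improving the bound six of \cite{DDM}. In the $4$-generated case we obtain the following.

\begin{cor}\label{four}
Let $R=K[[t^{g_1},t^{g_2},t^{g_3},t^{g_4}]]$, where $g_1<g_2<g_3<g_4$ minimally generate a numerical semigroup. Let $c$ be the least positive integer with $cg_4\in\langle g_1,g_2,g_3\rangle$. Let $\delta$ be the least order of a nonzero power series in three variables that vanishes at $(t^{g_1},t^{g_2},t^{g_3})$. If $H$ decreases at level $k$, then $4\le k\le c+\delta-3$.
\end{cor}
\noindent{\bf Proof}. The first inequality follows by Corollary \ref{edim}. Write $G=K[X_1,\dots,X_4]/I^*$. An expression of $cg_4$ in terms of the smaller generators has more than $c$ summands, so $X_4^c\in I^*$. Moreover, $I^*$ contains a nonzero form of degree $\delta$ in $X_1,X_2,X_3$. These two forms are coprime, and they remain so modulo two general linear forms. Hence $G/(x^*,y^*)$ vanishes in the degrees at least $c+\delta-1$, for general $x,y\in\m$. If $k\ge c+\delta-2$, Nakayama's lemma gives $\m^{k+1}=(x,y)\m^k$. By Lemma \ref{two}, $H$ does not decrease at level $k$. \hfill$\Box$

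\medskip

It is natural to ask whether a function which satisfies our conditions at every level is a Hilbert function. This fails already in embedding dimension three, because values of $H$ in high degrees can force a relation in degree two. A restriction of a similar nature, for complete intersections defined by two series of order two, was found in \cite{ERV}.

\begin{prop}\label{global}
Let $H(1)=n\ge3$, and assume that for some $s\ge2$ we have $H(j)=j+1$ for all $s\le j\le3s$. Then $H(2)<\binom{n+1}{2}$.
\end{prop}
\noindent{\bf Proof}. Write $G=P/I^*$, where $P$ is a polynomial ring in $n$ variables, and let $I'$ be the ideal generated by $I^*_s$. The growth of $H$ from degree $s$ to degree $s+1$ is maximal. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, we get $\dim(P/I')_j=j+1$ for all $j\ge s$. By Gotzmann's regularity theorem \cite[Theorem 4.3.2]{BH}, the saturation of $I'$ is the ideal $L$ of a line. Comparing dimensions, we obtain $I^*_j=L_j$ for $s\le j\le3s$.

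Choose $x,y\in\m$ whose classes generate $P/L$, and choose $z\in\m$ with $0\ne z^*\in L$. For $s\le j\le3s$, the space $G_j$ is the space of the forms of degree $j$ in the two variables $x^*,y^*$, and $z^*G_{j-1}=0$. In particular $zx^s,zy^s\in\m^{s+2}$.

We claim that, after changing $z$ by an element of $\m^2$, we have $zx^s,zy^s\in\m^{2s+1}$. Suppose that they lie in $\m^j$, with $s+2\le j\le2s$, and let $u$ and $v$ be their classes in $G_j$. Then $(y^*)^su=(x^*)^sv$ in $G_{j+s}$. Since $j+s\le3s$, this is an identity of binary forms. Thus $u=(x^*)^sw$ and $v=(y^*)^sw$ for a binary form $w$ of degree $j-s\ge2$. Subtracting from $z$ a lift of $w$ moves both products into $\m^{j+1}$. The claim follows by induction on $j$.

Every binary form of degree $2s+1$ lies in the ideal generated by $(x^*)^s$ and $(y^*)^s$. So Nakayama's lemma gives $\m^{2s+1}=(x^s,y^s)\m^{s+1}$, and we can write
$$
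zx^s=r_1x^s+r_2y^s,\qquad zy^s=r_3x^s+r_4y^s,\qquad\text{with } r_i\in\m^{s+1}.
$$
The determinant $(z-r_1)(z-r_4)-r_2r_3$ annihilates the $\m$-primary ideal $(x^s,y^s)$. As $R$ is Cohen-Macaulay, it is zero. Hence $z^2\in\m^3$, that is $(z^*)^2=0$. \hfill$\Box$

\begin{ex}
Let $e\ge16$ and consider the function
$$
1,\ 3,\ 6,\ 6,\ 6,\ 6,\ 7,\ 8,\ \dots,\ e-1,\ e,\ e,\ \dots
$$
It is non-decreasing, and each of its triples $(H(k-1),H(k),e)$ occurs. For $k=3,4,5$ this follows by Theorem \ref{main} with $c_k=c_{k+1}=1$, and for the other levels it follows by Proposition \ref{cm}. However, by Proposition \ref{global} with $s=5$, it is not the Hilbert function of a one-dimensional Cohen-Macaulay local ring.
\end{ex}

The rings that we used to realize the triples are not domains, apart from trivial cases. This leaves the following question.

\begin{qst}
Which of the triples of Theorem \ref{main} occur for numerical semigroup rings? In particular, can the Hilbert function of a $4$-generated numerical semigroup decrease at one of the levels allowed by Corollary \ref{four}?
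\end{qst}

\begin{thebibliography}{99}

\bibitem{BN} C. Blancafort, S. Nollet, {\em Hilbert polynomials over Artinian rings}, Illinois J. Math. {\bf 43} (1999), no. 2.

\bibitem{BH} W. Bruns, J. Herzog, {\em Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ca} G. Caviglia, {\em A hyperplane restriction theorem and applications to reductions of ideals}, Proc. Amer. Math. Soc. Ser. B (2022).

\bibitem{CJZ} T. Cortadellas Ben\'itez, R. Jafari, S. Zarzuela Armengou, {\em On the Ap\'ery sets of monomial curves}, Semigroup Forum {\bf 86} (2013), 289--320.

\bibitem{DDM} M. D'Anna, M. Di Marca, V. Micale, {\em On the Hilbert function of the tangent cone of a monomial curve}, Semigroup Forum {\bf 91} (2015); arXiv:1506.01797.

\bibitem{DMS} M. D'Anna, V. Micale, A. Sammartano, {\em On the associated graded ring of a semigroup ring}, J. Commut. Algebra {\bf 3} (2011), 147--168.

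\bibitem{ES} P. Eakin, A. Sathaye, {\em Prestable ideals}, J. Algebra {\bf 41} (1976), 439--454.

\bibitem{E} J. Elias, {\em The conjecture of Sally on the Hilbert function for curve singularities}, J. Algebra {\bf 160} (1993), 42--49.

\bibitem{ERV} J. Elias, M. E. Rossi, G. Valla, {\em On the Hilbert function of one-dimensional local complete intersections}, arXiv:1205.5357.

\bibitem{GMR} A. V. Geramita, P. Maroscia, L. G. Roberts, {\em The Hilbert function of a reduced $k$-algebra}, J. London Math. Soc. {\bf 28} (1983), 443--452.

\bibitem{Gr} M. Green, {\em Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. {\bf 1389}, Springer, 1989, 76--86.

\bibitem{GR} S. K. Gupta, L. G. Roberts, {\em Cartesian squares and ordinary singularities of curves}, Comm. Algebra {\bf 11} (1983), 127--182.

\bibitem{HW} J. Herzog, R. Waldi, {\em A note on the Hilbert function of a one-dimensional Cohen-Macaulay ring}, Manuscripta Math. {\bf 16} (1975), 251--260.

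\bibitem{OST} A. Oneto, F. Strazzanti, G. Tamone, {\em One-dimensional Gorenstein local rings with decreasing Hilbert function}, arXiv:1602.00334.

\bibitem{OT} A. Oneto, G. Tamone, {\em On semigroup rings with decreasing Hilbert function}, arXiv:1602.00327.

\bibitem{O} F. Orecchia, {\em One-dimensional local rings with reduced associated graded ring and their Hilbert functions}, Manuscripta Math. {\bf 32} (1980), 391--405.

\bibitem{P} T. J. Puthenpurakal, {\em The Hilbert function of a maximal Cohen-Macaulay module}, Math. Z. {\bf 251} (2005), 551--573.

\bibitem{Ro} M. E. Rossi, {\em Hilbert functions of Cohen-Macaulay local rings}, in: Commutative algebra and its connections to geometry, Contemp. Math. {\bf 555}, Amer. Math. Soc., 2011.

\end{thebibliography}

\end{document}
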